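\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[alphabetic]{amsrefs}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\Stab}{\operatorname{Stab}}

\begin{document}

\title[Embedded surfaces are separable]{A short proof that embedded surfaces in $3$--manifolds are separable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Przytycki--Wise that properly embedded $\pi_1$--injective surfaces in compact $3$--manifolds have separable fundamental groups. Starting from the separability of subgroups carried by a single JSJ block, we use only finite covers of graphs.
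\end{abstract}

\maketitle

\section{Introduction}

A subgroup $H$ of a group $G$ is \emph{separable} if every element of $G-H$ lies outside some finite index subgroup containing $H$. Scott showed that this is the property which lets one promote immersions to embeddings in finite covers \cite[Lem 1.4]{Sc}. Surface subgroups of $3$--manifold groups do not always have it, as an immersed surface of Rubinstein--Wang in a graph manifold demonstrates \cite[Ex 2.6]{RW}. Przytycki--Wise showed that embedded surfaces do.

Our aim is a short proof of their result:

\begin{thm}[{\cite[Thm 1.1]{PW2}}]
\label{thm:main}
For every connected $\pi_1$--injective surface $S$ properly embedded in a compact connected $3$--manifold $M$, the subgroup $\pi_1S\subset\pi_1M$ is separable.
\end{thm}

The original proof assembles a partial cover of $M$ around $S$, with separate constructions for graph manifolds, for fibers in hyperbolic blocks, and for geometrically finite surfaces. It relies on the graph manifold case and its double coset version \cite{PW1}, on a combination theorem of Mart{\'{\i}}nez-Pedroza \cite{MP}, and on omnipotence and double coset separability for cusped hyperbolic manifolds \cite{Hier}. Later Liu characterised the virtually embedded closed surfaces in terms of spirality \cite{Liu}, and Sun extended this to a separability criterion for all finitely generated subgroups \cite{Sun}. Sun's proof also builds partial covers, case by case.

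The proof below uses none of these results and treats all blocks alike, so the graph manifold case is reproved along the way. Apart from geometrization and classical $3$--manifold topology, it has two inputs. One is that finitely generated subgroups of Seifert-fibred and hyperbolic $3$--manifold groups are separable \cites{Sc,Ag,Hier}, which the earlier proofs need as well. The other is the efficiency of the JSJ decomposition, due to Wilton--Zalesskii \cite{WZ}. Both concern only subgroups carried by one block, and both hold in the manifold of Rubinstein--Wang.

\medskip

\textbf{Overview:}
Section~\ref{sec:setting} reduces the problem to a closed surface in a closed irreducible manifold, and associates to each JSJ block the graph dual to $S$ in that block. A JSJ torus meeting $S$ in $\ell$ circles gives a loop of length $\ell$ in the graph on either side of it. In Section~\ref{sec:graphs} we show how to unwrap finitely many immersed loops in a graph to embedded circles of one common length. In Section~\ref{sec:clean} we pull these covers of graphs back to the blocks. They match along the tori because the lengths do, and gluing them gives a \emph{clean} cover of $M$. There the graph dual to the tori in $S$ immerses in the graph dual to the tori in $M$, and Theorem~\ref{thm:main} follows in Section~\ref{sec:separability} from Marshall Hall's theorem.

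Several ideas are borrowed. Covering a torus with degree inversely proportional to its number of circles comes from \cites{PW1,PW2}, and so does the division into two cases in the last step. Proposition~\ref{prop:unwrap} is a form of Wise's omnipotence of free groups, and our proof of it is a variant of his canonical completion. Equalising lengths in order to glue a clean cover is his method for graphs of free groups with cyclic edge groups \cite{W}. Our contribution is to apply this method to the graphs dual to $S$, which makes the geometry of the blocks irrelevant.

\section{Setting and Reductions}
\label{sec:setting}

{\bf Separability:}
The separable subgroups are those that are closed in the profinite topology. Thus $H\subset G$ is separable exactly when for each $g\notin H$ there is a finite index normal subgroup $N\subset G$ with $g\notin NH$. We need three standard facts.
\begin{enumerate}[(a)]
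\item If $H^+$ is separable in $G^+$ and $G\subset G^+$, then $H^+\cap G$ is separable in $G$.
\item Suppose that $H'\subset H$ and $G'\subset G$ have finite index. If $H'$ is a separable subgroup of $G'$, then $H$ is separable in $G$.
\item If $r\colon G\to G_0$ is a retraction, $G$ is residually finite, and $H$ is separable in $G_0$, then $H$ is separable in $G$. Indeed, $H$ is the intersection of the closed sets $r^{-1}(H)$ and $\{g : r(g)=g\}$.
\end{enumerate}

\medskip

{\bf Closing up $S$ and $M$:}
Suppose that $\partial S\neq\emptyset$. A tubular neighborhood of $S$ is an interval bundle meeting $\partial M$ in its part over $\partial S$. Glue a second copy of this bundle to $M$ along that part. The resulting $3$--manifold $M^+$ contains the double $S^+$ of $S$, and it deformation retracts to $M\cup S^+$. Since $S$ is a retract of $S^+$, we have an amalgam with injective edge maps
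\[
\pi_1M^+=\pi_1M*_{\pi_1S}\pi_1S^+ .
\]
So $S^+$ is $\pi_1$--injective and $\pi_1S^+\cap\pi_1M=\pi_1S$. By (a) we may assume that $S$ is closed. As $M$ is a retract of its double, (a) also lets us assume that $M$ is closed.

By (b) we may pass to the orientation cover of $M$ and to a component of the preimage of $S$. If this surface is one-sided, we may further replace it with the boundary of its tubular neighborhood. Now $M$ and $S$ are orientable. The group $\pi_1M$ is residually finite by \cite{He} and geometrization. This settles the case of a sphere, so let $S$ have positive genus.

Disc swaps along innermost circles move $S$ off the spheres of a prime decomposition of $M$, keeping it embedded and $\pi_1$--injective and preserving the conjugacy class of $\pi_1S$. The summand now containing $S$ is not $S^2\times S^1$, and its fundamental group is a retract of $\pi_1M$. By (c) we may replace $M$ with that summand.

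From now on $M$ is closed, orientable and irreducible, and $S$ is closed, orientable and of positive genus.

\medskip

{\bf Blocks and pieces:}
Let $G=\pi_1M$ act on the universal cover $\wM$. Covers are connected unless we say otherwise, and we regard covers of $M$ as quotients of $\wM$. Let $\cT\subset M$ be the possibly empty union of the JSJ tori, and make $S$ transverse to $\cT$.

In any cover of $M$, including $M$ and $\wM$, a \emph{wall} is a component of the preimage of $\cT$, and a \emph{sheet} is a component of the preimage of $S$. A \emph{block} is a component of the manifold obtained by cutting the cover open along its walls. In particular, the two sides of a wall are distinct boundary components of blocks. A \emph{piece} is a component of the preimage of $S$ in a block.

By geometrization, each block of $M$ is Seifert-fibred or has hyperbolic interior of finite volume. Here are our two inputs.

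\begin{thm}
\label{thm:input}
Let $X$ be a block of $M$.
\begin{enumerate}[(i)]
\item Every finitely generated subgroup of $\pi_1X$ is separable in $\pi_1X$.
\item The subgroup $\pi_1X$ is separable in $G$, and each finite index subgroup of $\pi_1X$ contains $N\cap\pi_1X$ for some finite index normal subgroup $N\subset G$.
\end{enumerate}
Consequently, every finitely generated subgroup of $\pi_1X$ is separable in $G$.
\end{thm}

Part (i) is due to Scott for Seifert-fibred $X$ \cite{Sc}, and to Agol and Wise for hyperbolic $X$ \cites{Ag,Hier}; see \cite{AFW} for an account. Part (ii) is contained in \cite[Thm A]{WZ}.

We also put $S$ in the usual minimal position.

\begin{lem}
\label{lem:position}
After an isotopy of $S$, the circles of $S\cap\cT$ are essential in $\cT$, and on each wall of $\wM$ any two consecutive lines of their preimage lie on different sheets.
\end{lem}

\begin{proof}
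Minimise the number of circles in $S\cap\cT$. They are then essential, by the innermost disc argument. Suppose that two consecutive lines on a wall lie on the same sheet. The strip between them covers an incompressible annulus $A\subset\cT$ that is properly embedded in a component $Y$ of $M$ cut open along $S$. The manifold $Y$ is irreducible and aspherical, with incompressible boundary.

Lift $A$ to the cover of $Y$ corresponding to $\pi_1A$. Both circles of $\partial A$ lie on one boundary component, an open annulus to which this cover deformation retracts. Hence $A$ is homotopic into $\partial Y$ relative to $\partial A$. By a theorem of Waldhausen \cite[\S5]{Wa}, such an annulus is parallel to an annulus in $\partial Y$. Pushing $S$ across the region of parallelism and slightly past $A$ lowers the number of circles, a contradiction.
\end{proof}

{\bf Dual graphs:}
A two-sided hypersurface $Z$ in a connected manifold $Y$ has a \emph{dual graph}, with a vertex for each component of $Y-Z$ and an edge for each component of $Z$. A collar of $Z$ determines a map from $Y$ onto this graph with connected fibers. Pulling back a cover $\widehat\Gamma$ of the graph gives a cover of $Y$ whose dual graph is $\widehat\Gamma$. We fix compatible collars of $S$ and $\cT$ and lift them to all covers, so that the maps to dual graphs commute with inclusions and covering maps.

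For a cover $M'$ of $M$, let $\Lambda(M')$ be the graph dual to the walls. Its vertices are the blocks, and the half-edges at a block are its boundary components.

For a block $X$ of $M'$, let $\Gamma(X)$ be the graph dual to the pieces in $X$. For a wall $T$ that meets a sheet, let $\Gamma(T)$ be the graph dual to the intersection of $T$ with the sheets. Each side of $T$ is a boundary component of some block $X$, and gives a combinatorial map $\Gamma(T)\to\Gamma(X)$. When $M'$ is a finite cover, $\Gamma(T)$ is a circle and we call this map a \emph{boundary loop}.

\section{Unwrapping loops in graphs}
\label{sec:graphs}

Maps of graphs send vertices to vertices and edges to edges. An \emph{immersion} is a locally injective map. We use Hall's theorem \cite{Ha} in the form given by Stallings \cite{St}.

\begin{lem}
\label{lem:Hall}
An immersion $\Delta\to\Gamma$ of finite connected graphs lifts to an embedding of $\Delta$ in a finite cover of $\Gamma$.
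\end{lem}

\begin{proof}
Add isolated vertices to $\Delta$ until all vertices of $\Gamma$ have fibers of the same size. The edges over a given edge of $\Gamma$ define a partial bijection between the fibers of its endpoints. Add edges to make each of these a bijection, and take the component containing $\Delta$.
\end{proof}

A \emph{loop} in $\Gamma$ is a map $C\to\Gamma$, where $C$ is a graph homeomorphic to a circle. Its \emph{length} is the number of edges of $C$. Its \emph{elevations} to a finite cover $\widehat\Gamma$ are the loops $\widehat C\to\widehat\Gamma$, where $\widehat C$ is a component of the pullback of $\widehat\Gamma$ to $C$. Elevations of an embedded loop are embedded.

\begin{prop}[{cf.\ \cite{W}}]
\label{prop:unwrap}
Consider finitely many immersed loops of length at least $2$ in a finite connected graph $\Gamma$. There is $n_0\geq 1$ such that for each positive multiple $n$ of $n_0$, there is a finite cover of $\Gamma$ in which all elevations of these loops are embedded and have length $n$.
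\end{prop}

\begin{proof}
By Lemma~\ref{lem:Hall} each loop lifts to an embedding in some finite cover. In a finite regular cover factoring through all of these covers, every elevation is embedded. Replacing $\Gamma$ by this regular cover, we may assume that we are given a family of distinct embedded circles in $\Gamma$, with lengths between $2$ and some $r$. Put $n_0=(r!)^2$. If $n_0$ divides $n$ and $\ell\leq r$, then $r!$ divides $n/\ell$.

Fix a circle $C$ of the family, with consecutive edges $e_1,\ldots,e_\ell$, and put $k=n/(\ell(\ell-1))$. Label $e_i$ by the involution $s_i$ of $\Z/k\ell\Z$ that exchanges $j$ and $j+1$ for every $j\equiv i \pmod \ell$. Label all other edges of $\Gamma$ by the identity. Reading labels along closed paths defines a homomorphism $\rho_C$ from $\pi_1\Gamma$ to a finite symmetric group.

Applying $s_1,\ldots,s_\ell$ in turn moves each point congruent to $1$ modulo $\ell$ forward by $\ell$. It moves each of the remaining points back to the preceding one among them. So $\rho_C(C)$ consists of two cycles, of lengths $k$ and $k(\ell-1)$, and its order is $k(\ell-1)=n/\ell$.

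Any other circle $C'$ of the family misses some edge $e_i$. All labels on $C'$ then preserve each set $\{j+1,\ldots,j+\ell\}$ with $j\equiv i\pmod\ell$. Hence the order of $\rho_C(C')$ divides $\ell!$, and so divides $r!$.

It follows that the product of all the $\rho_C$ sends each circle of the family, of length $\ell$ say, to an element of order exactly $n/\ell$. The kernel of this product defines the required cover.
\end{proof}

\section{Clean covers}
\label{sec:clean}

\begin{defin}
A finite cover of $M$ is \emph{clean} if each piece meets each boundary component of its block in at most one circle.
\end{defin}

A cover whose boundary loops are embedded is clean. We first make them immersed, using Theorem~\ref{thm:input}. Note that the conclusion of the following lemma persists in further covers.

\begin{lem}
\label{lem:distinct}
Any finitely many distinct pieces and walls of $\wM$ have distinct images in some finite regular cover of $M$.
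\end{lem}

\begin{proof}
It suffices to treat two pieces or two walls in the same $G$--orbit, say $E$ and $aE$ with $a\notin\Stab(E)$. The group $\Stab(E)$ is finitely generated and stabilises a block. By Theorem~\ref{thm:input} there is a finite index normal subgroup $N\subset G$ with $a\notin N\Stab(E)$. Then $E$ and $aE$ have distinct images in $N\backslash\wM$.
\end{proof}

\begin{cor}
\label{cor:immersed}
There is a finite cover $M_0$ of $M$ such that in every finite cover of $M_0$ all boundary loops are immersed and have length at least~$2$.
\end{cor}

\begin{proof}
Consider the pairs of pieces in a block of $\wM$ that contain consecutive lines on a boundary plane of that block. The two pieces in such a pair are distinct by Lemma~\ref{lem:position}, and there are finitely many $G$--orbits of pairs. Apply Lemma~\ref{lem:distinct} to a representative of each orbit to obtain $M_0$. By regularity, the two pieces of every pair have distinct images in $M_0$, and hence in its covers. So there consecutive edges of a boundary loop have distinct images.
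\end{proof}

The next proposition is the heart of the proof.

\begin{prop}
\label{prop:clean}
Every finite cover $M_1$ of $M$ is covered by a clean one.
\end{prop}

\begin{proof}
We may assume that $M_1$ covers $M_0$. Apply Proposition~\ref{prop:unwrap} to the boundary loops in $\Gamma(X)$ for each block $X$ of $M_1$, with the same $n$ for all blocks. Let $\widehat X\to X$ be the pullback of the resulting cover of $\Gamma(X)$. The boundary loops of $\widehat X$ are elevations of those of $X$, so they are embedded and have length $n$.

Let $T$ be a wall of $M_1$, and view one of its sides as a boundary component of a block $X$. If $T$ meets no sheet, then it maps to a vertex of $\Gamma(X)$, so each torus over it in $\partial\widehat X$ is a copy of $T$. Otherwise $T\to\Gamma(X)$ factors through $\Gamma(T)$, so each torus over it is the pullback of the unique cover of $\Gamma(T)$ of length $n$. In both cases we get a cover of $T$ that does not depend on the side.

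Let $d$ be a common multiple of the degrees $d_X$ of the covers $\widehat X\to X$, and take $d/d_X$ copies of each $\widehat X$. Over the two sides of any wall we now have equally many copies of the same cover of that wall. Glue them in pairs by isomorphisms of covers. Any component of the result is a finite cover of $M_1$ with embedded boundary loops.
\end{proof}

We also need to keep a piece away from a wall. This too can be done in the dual graph.

\begin{lem}
\label{lem:disjoint}
Let $F$ be a piece in a block $B$ of $\wM$, and let $Q$ be a boundary plane of $B$ disjoint from $F$. Then $M$ has a finite cover in which $F$ and $Q$ project to disjoint subsets of the block covered by $B$.
\end{lem}

\begin{proof}
If $Q$ meets no sheet, take $M$ itself. Otherwise, by Lemma~\ref{lem:position}, $\Gamma(Q)$ is a line in the tree $\Gamma(B)$, and this line does not contain the edge $F$. Let $\beta$ be the shortest path that starts on the line and ends with the edge $F$, and let $u$ be its initial vertex. By Lemma~\ref{lem:distinct}, there is a finite cover of $M_0$ in which the edges of $\beta$ and the two edges of $\Gamma(Q)$ at $u$ have distinct images. Let $X$ and $T$ be the images of $B$ and $Q$ in this cover.

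Attach $\beta$ to the circle $\Gamma(T)$ at the image of $u$. The resulting graph $\Delta$ immerses in $\Gamma(X)$, so by Lemma~\ref{lem:Hall} it embeds in a finite cover of $\Gamma(X)$. Let $\widehat X\to X$ be the pullback of that cover. Lift $B\to X$ to the covering map $B\to\widehat X$ that sends $u$ to the attaching vertex of $\Delta$. Then $Q$ covers a torus whose boundary loop is the circle in $\Delta$, while $F$ covers a piece corresponding to an edge off this circle. So $F$ and $Q$ have disjoint images in $\widehat X$.

The deck group of $B\to\widehat X$ has finite index in $\Stab(B)$. By Theorem~\ref{thm:input}(ii) it contains $N\cap\Stab(B)$ for some finite index normal subgroup $N\subset G$. The image of $B$ in $N\backslash\wM$ covers $\widehat X$, so $N\backslash\wM$ is as required.
\end{proof}

\section{Separability}
\label{sec:separability}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
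Let $P\subset\wM$ be the sheet with stabiliser $H=\pi_1S$, and let $g\in G-H$, so that $gP\neq P$. It suffices to find a finite cover $K\backslash\wM$ in which $P$ and $gP$ have different images. For then $g\notin KH$, and so $g\notin NH$ for the normal core $N$ of $K$.

Take a shortest path in the tree $\Lambda(\wM)$ from a block meeting $P$ to a block meeting $gP$. Denote its vertices by $B_0,\ldots,B_m$ and its edges by $Q_1,\ldots,Q_m$. Let $F$ be a piece of $P$ in $B_0$. If $m=0$, let $E$ be a piece of $gP$ in $B_0$. If $m\geq1$, let $E$ be the boundary plane $Q_1$ of $B_0$, which misses $P$ since $B_1$ does. By Lemmas~\ref{lem:distinct} and~\ref{lem:disjoint}, there is a finite cover $M'$ of $M$ in which
\begin{enumerate}[(1)]
\item $F$ and $E$ project to disjoint subsets of the block covered by $B_0$, and
\item the walls $Q_1,\ldots,Q_m$ have distinct images.
\end{enumerate}
Both properties persist in further covers, so by Proposition~\ref{prop:clean} we may assume that $M'$ is clean.

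Let $S'\subset M'$ be the image of $P$, and let $F'$ be the image of $F$. Let $\Theta$ be the graph dual to the circles in which $S'$ meets the walls. Its vertices are the pieces of $S'$, and the half-edges at a piece are its boundary circles. Since $M'$ is clean, the map $\Theta\to\Lambda(M')$ is an immersion. Attach a path of length $m$ to $\Theta$ at the vertex $F'$, and map it along the images of $Q_1,\ldots,Q_m$. The enlarged graph $\Theta^+$ still immerses in $\Lambda(M')$: at $F'$ by (1), and along the path by (2).

By Lemma~\ref{lem:Hall}, the graph $\Theta^+$ embeds in a finite cover of $\Lambda(M')$. Let $\widehat M\to M'$ be the pullback of this cover. The surface $S'$ lifts to a sheet $\widehat S\subset\widehat M$, which has exactly one piece in each block that is a vertex of $\Theta$, and misses all other blocks. Lift $\wM\to M'$ to the covering map $\wM\to\widehat M$ that sends $F$ into $\widehat S$. Then $P$ maps onto $\widehat S$, and the path $B_0,\ldots,B_m$ maps onto the attached path of $\Theta^+$.

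If $m\geq1$, then the image of $B_m$ meets the image of $gP$ but misses $\widehat S$. If $m=0$, then the only piece of $\widehat S$ in the image of $B_0$ is the image of $F$, which by (1) is disjoint from the image of $E\subset gP$. In either case $gP$ does not map to $\widehat S$.
\end{proof}

\end{document}
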